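\documentclass[letterpaper,11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{claim}[thm]{Claim}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\cO}{\mathcal O}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Prob}{Prob}

\begin{document}

\title[Stability thresholds on products of projective lines]{Stability thresholds on products of projective lines and K-stability of square-free polynomials}
\author{Claude}
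\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the stability threshold of every pair $((\PP^1)^n,D)$ such that $D$ has degree at most $1/2$ in each variable. The answer depends only on the Newton polyhedra of $D$, with no nondegeneracy assumption, and the bound $1/2$ is optimal. It follows that for such pairs K-stability agrees with GIT stability, which locates the first K-moduli wall in all dimensions. We also show that a possibly singular hypersurface defined by an irreducible square-free polynomial is K-stable if its Newton distance is less than $1/\sqrt{2n}$, and that this order of magnitude is optimal.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{BMW}, Bath, Musta\c{t}\u{a}, and Walther proved that a \emph{square-free} polynomial, that is, one of degree $\le 1$ in each variable, defines a log canonical pair, and that its zero locus has rational singularities if it is irreducible. Since nothing is assumed about the coefficients, this applies to the polynomials attached to matroids and Feynman diagrams in \cite{BW}. The rationality statement also follows from a theorem of Brion \cite{Bri}, and it has been extended to products of projective spaces \cite{Sar} and to positive characteristic \cite{CDNS,Lar}.

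These results bound the log discrepancy of every divisor from below by a constant. They show that square-free polynomials give rise to Fano hypersurfaces and log Fano pairs in $X=(\PP^1)^n$. Whether these carry K\"ahler--Einstein metrics, and how they fit into moduli spaces, is decided by a finer inequality, in which the constant is replaced by the average order of vanishing of sections along the divisor. The best factor in this inequality is the \emph{stability threshold} $\delta$ (see Section~\ref{sec_review}).

Our main result computes this threshold, again with no assumption on the coefficients. We work over $\CC$. Given $P\in X$, choose affine coordinates $x_1,\ldots,x_n$ on the factors that vanish at $P$. If $D$ is an effective $\QQ$-divisor and $\ell D$ is defined in this chart by a polynomial $f$, then the \emph{Newton polyhedron} of $D$ at $P$ is
\[
N_P(D)=\tfrac1\ell\,{\rm conv}\{\alpha\mid x^\alpha\text{ appears in }f\}+\RR_{\ge0}^n .
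\]
We write $\one=(1,\ldots,1)$.

\begin{thm}\label{thm_main}
Let $D$ be an effective $\QQ$-divisor on $X=(\PP^1)^n$ of multidegree $(c_1,\ldots,c_n)$, with $c_i\le 1/2$ for all $i$, and let $L$ be an ample $\QQ$-divisor of multidegree $u=(u_1,\ldots,u_n)$. Then $(X,D)$ is klt and, for every $P\in X$, we have
\[
\delta_P(X,D;L)=\max\big\{\lambda\ \big|\ \one-\tfrac{\lambda}{2}u\in N_P(D)\big\}.
\]
In particular, $\delta(X,D;L)$ is computed by a monomial valuation.
\end{thm}

The formula resembles the one for log canonical thresholds of monomial ideals \cite{How}. For a divisor, however, the log canonical threshold is not determined by the Newton polyhedron in general. Note also that every hypersurface in $X$, however singular, satisfies the hypothesis after scaling. When $D$ is a sum of pull-backs from the factors, the global threshold is known from Zhuang's product theorem \cite{Zhu}. The bound $1/2$ cannot be improved for any $n\ge2$ (see Remark~\ref{rem_sharp}).

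Let $G={\rm SL}_2^n$. An effective divisor $Z\subset X$ is \emph{semistable}, \emph{polystable}, or \emph{stable} if its equation has this property for the action of $G$.

\begin{cor}\label{cor_git}
Let $Z\subset X$ be an effective divisor of multidegree $(d_1,\ldots,d_n)$ and let $\epsilon>0$ be a rational number with $\epsilon d_i\le1/2$ for all $i$.
\begin{enumerate}
\item[i)] The pair $(X,\epsilon Z)$ is K-semistable (resp.\ K-stable) if and only if $Z$ is semistable (resp.\ stable).
\item[ii)] If $\epsilon d_i<1/2$ for all $i$, then $(X,\epsilon Z)$ is K-polystable, or equivalently admits a weak K\"ahler--Einstein metric, if and only if $Z$ is polystable.
\end{enumerate}
\end{cor}

For multidegree $(d,\ldots,d)$, this was known for $0<\epsilon\ll1$, with no explicit range, by a general theorem of Zhou \cite{Zho}. The range $\epsilon<1/(2d)$ was obtained for $n=2$ and $d\geq 3$ by Ascher, DeVleming, and Liu \cite[Theorem~1.4]{ADL}, by determining which surfaces occur as K-semistable limits. The corollary shows that the first wall does not move as the dimension grows. We return to this in Section~\ref{sec_comparison}, where we also deduce that the pair attached to a Feynman graph is K\"ahler--Einstein precisely when the graph is primitive.

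Our second result concerns the square-free hypersurface itself. The \emph{Newton distance} of a divisor $Z\subset X$ is
\[
\theta(Z)=\min\{\theta\mid \theta\one\in N_P(Z)\text{ for all }P\in X\}.
\]

\begin{thm}\label{thm2}
Let $n\ge2$, let $Z\subset X$ be an irreducible hypersurface of multidegree $(1,\ldots,1)$, and put $\theta=\theta(Z)$. Then
\[
\delta(Z)\ge\frac{n}{1+(n-1)\kappa},\qquad\text{where}\quad\kappa=\frac{n\theta^2+\theta+\frac12}{1+\theta}.
\]
In particular, if $\theta<1/\sqrt{2n}$, then the Fano variety $Z$ is K-stable.
\end{thm}

For $n=4$, the smooth hypersurfaces are K-stable by \cite{BL} and their K-polystable limits are described in \cite{CFFK}. Theorem~\ref{thm2} is instead a result for large $n$, when its hypothesis fails only on a locus whose codimension grows faster than any power of $n$ (see Remark~\ref{rem_codim}). The condition is sufficient, and we do not claim that it is necessary. However, there are K-unstable examples with $\theta<5/\sqrt n$ for arbitrarily large $n$ (see Remark~\ref{rem_order}).

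Both proofs attach to a divisor $E$ over $X$ a function $a$ on the subsets of $[n]=\{1,\ldots,n\}$. Its value $a(I)$ is the order along $E$ of $\bigwedge_{i\in I}dx_i$, viewed as a logarithmic form, so that $a([n])$ is the log discrepancy $A_X(E)$. We prove two estimates:
\begin{enumerate}
\item[i)] The average order of vanishing along $E$ is bounded above by an explicit linear combination of the numbers $a(I)$.
\item[ii)] If $f$ has degree $\le d$ in each variable, then $A_X(E)-\ord_E(f)/d$ is bounded below by an average of the numbers $a(I)$, with weights controlled by the Newton polyhedron of $f$.
\end{enumerate}
The function $a$ is supermodular, and this is all that is needed to compare the two bounds and obtain Theorem~\ref{thm_main}. For Theorem~\ref{thm2} we add one more inequality, which expresses the irreducibility of $Z$.

Several of the tools come from elsewhere. The order of a logarithmic form is a special case of Temkin's K\"ahler seminorm \cite{Tem}. The proof of i) uses a generalized Wronskian, as in Roth's lemma, and a deletion--contraction argument for products of linear forms, as in \cite{AP}. The facts about supermodular functions go back to Shapley \cite{Sha} and Lov\'asz \cite{Lov}.

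\section{Review of stability thresholds}\label{sec_review}

We follow \cite{FO,BJ}. Let $(V,D)$ be a projective klt pair, $L$ an ample $\QQ$-divisor on $V$, and $E$ a prime divisor over $V$. We denote the log discrepancy of $E$ by $A_{V,D}(E)$, omitting $D$ if it is $0$. We put
\[
S_L(E)=\lim_{m\to\infty}\frac{1}{m\,h^0(V,mL)}\max\sum_j\ord_E(g_j),
\]
where $mL$ is Cartier and the maximum is over all bases $(g_j)$ of $H^0(V,mL)$. The local and global \emph{stability thresholds} are
\[
\delta_P(V,D;L)=\inf_E\frac{A_{V,D}(E)}{S_L(E)}\quad\text{and}\quad\delta(V,D;L)=\inf_{P\in V}\delta_P(V,D;L),
\]
where $E$ runs over the divisors whose center contains $P$. The pair is \emph{log Fano} if $-K_V-D$ is ample, and we omit $L$ from the notation when $L=-K_V-D$.

\begin{thm}\label{thm_ingredient}
Let $(V,D)$ be a log Fano pair.
\begin{enumerate}
\item[i)] It is K-semistable (resp.\ K-stable) if and only if $\delta(V,D)\ge1$ (resp.\ $\delta(V,D)>1$).
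\item[ii)] It is K-polystable if and only if it is K-semistable and, whenever $A_{V,D}(E)=S(E)$, the valuation $\ord_E$ is induced, up to scaling, by a one-parameter subgroup of ${\rm Aut}(V,D)$.
\item[iii)] It admits a weak K\"ahler--Einstein metric if and only if it is K-polystable.
\end{enumerate}
\end{thm}

\begin{proof}
See \cite{Fuj1,Li,FO,BJ,LXZ} for i), \cite{Fuj2,BX} for ii), and \cite{Ber,LXZ} for iii).
\end{proof}

We now return to $X=(\PP^1)^n$. For $P\in X$, coordinates $x_i$ as in the Introduction, and $t\in\RR^n_{\ge0}$, the \emph{monomial valuation} $w_t=w_{P,t}$ is given by
\[
w_t(f)=\min\{\alpha\cdot t\mid x^\alpha\text{ appears in }f\}.
\]
Thus a point $p$ lies in $N_P(D)$ if and only if $w_t(D)\le p\cdot t$ for all $t\in\RR^n_{\ge0}$. If $t$ is a primitive integer vector, then $w_t=\ord_E$ for a divisor $E$ whose center contains $P$. Using the basis of monomials to compute $S_L$, we have
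\begin{equation}\label{eq_monomial}
A_{X,D}(E)=\one\cdot t-w_t(D)\quad\text{and}\quad S_L(E)=\tfrac12\,u\cdot t .
\end{equation}

In suitable coordinates, a one-parameter subgroup of $G$ acts on the form $x^\alpha$ of multidegree $d=(d_1,\ldots,d_n)$ with weight $(2\alpha-d)\cdot t$, for some $t\in\ZZ^n_{\ge0}$. Up to scaling, it induces the valuation $w_{P,t}$. By the Hilbert--Mumford criterion, a divisor $Z$ of multidegree $d$ is semistable if and only if
\begin{equation}\label{eq_HM}
w_{P,t}(Z)\le\tfrac12\,d\cdot t\quad\text{for all }P\in X\text{ and all nonzero }t\in\ZZ^n_{\ge0},
\end{equation}
and it is stable if and only if all these inequalities are strict.

\section{Proofs of the main results}

We start with some linear algebra. Let $\cO$ be a discrete valuation ring, with fraction field $K$, valuation $v$, and uniformizer $\pi$. If $\Lambda$ is a free $\cO$-module and $\eta\in\Lambda\otimes K$, then $\ord(\eta)$ is the smallest valuation of the coordinates of $\eta$ in a basis of $\Lambda$. We use the same notation for the exterior and symmetric powers of $\Lambda$. Thus the order of a wedge of vectors is the smallest valuation of a maximal minor of their matrix.

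Suppose that $\Lambda$ has rank $n$ and that $\omega_1,\ldots,\omega_n\in\Lambda$ are linearly independent. For $I\subseteq[n]$ and $y\in\RR^n_{\ge0}$, we put
\[
a(I)=\ord\Big(\bigwedge_{i\in I}\omega_i\Big)\quad\text{and}\quad\varphi(y)=\int_0^\infty a\big(\{i\mid y_i>\lambda\}\big)\,d\lambda .
\]
Note that $a(\emptyset)=0$. The function $\varphi$ is the Lov\'asz extension of $a$.

\begin{lem}\label{lem_super}
If $I\subseteq J$ and $i\notin J$, then $0\le a(I\cup i)-a(I)\le a(J\cup i)-a(J)$.
\end{lem}

\begin{proof}
Let $\Lambda_I$ be the intersection of $\Lambda$ with the $K$-span of the $\omega_j$ for $j\in I$. Then $\Lambda/\Lambda_I$ is free and $a(I\cup i)-a(I)$ is the order of the image of $\omega_i$ in $\Lambda/\Lambda_I$. The order cannot decrease under the maps $\Lambda\to\Lambda/\Lambda_I\to\Lambda/\Lambda_J$.
\end{proof}

Adding elements one at a time, we get three standard consequences. First, $a$ is supermodular:
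\begin{equation}\label{eq_super}
a(I)+a(J)\le a(I\cup J)+a(I\cap J).
\end{equation}
Second, for $I\subseteq J$ we have
\begin{equation}\label{eq_increments}
\sum_{i\in J\smallsetminus I}\big(a(I\cup i)-a(I)\big)\le a(J)-a(I)\le\sum_{i\in J\smallsetminus I}\big(a(J)-a(J\smallsetminus i)\big).
\end{equation}
Third, if $\prec$ is a total order on $[n]$ and $\gamma_i^\prec=a(\{j\mid j\preceq i\})-a(\{j\mid j\prec i\})$, then
\begin{equation}\label{eq_greedy}
a(I)\le\sum_{i\in I}\gamma_i^\prec\quad\text{and hence}\quad\varphi(y)\le\sum_iy_i\gamma_i^\prec .
\end{equation}
Equality holds in (\ref{eq_greedy}) if $I$ is an initial segment, respectively if $y$ is nonincreasing along $\prec$.

For $m\in\ZZ^n_{\ge0}$, let $B(m)=\{\alpha\in\ZZ^n\mid0\le\alpha_i\le m_i\text{ for all }i\}$.

\begin{lem}\label{lem_products}
The products $\omega^\alpha=\prod_i\omega_i^{\alpha_i}\in\Sym(\Lambda)$ satisfy
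\[
\ord\Big(\bigwedge_{\alpha\in B(m)}\omega^\alpha\Big)\le\sum_{\alpha\in B(m)}\varphi(\alpha).
\]
\end{lem}

\begin{proof}
Denote the left side by $\Phi(m)$. We use induction on $\sum_im_i$, the case $m=0$ being clear. After relabeling, we may assume that $m_n=\max_im_i>0$. Put $m'=(m_1,\ldots,m_{n-1})$ and $m^-=(m',m_n-1)$. Write $\omega_n=\pi^{a(\{n\})}e$, where $e$ is part of a basis of $\Lambda$. We use primes for the functions attached to the images of $\omega_1,\ldots,\omega_{n-1}$ in $\Lambda/\cO e$, so that $a'(I)=a(I\cup n)-a(\{n\})$.

Consider the matrix of the $\omega^\alpha$ in the monomial basis of $\Sym(\Lambda)$. The rows with $\alpha_n\ge1$ are $\pi^{a(\{n\})}e\,\omega^\beta$ for $\beta\in B(m^-)$, and they vanish in the columns not divisible by $e$. In those columns, the rows with $\alpha_n=0$ form the matrix that defines $\Phi'(m')$. Choosing a minor of smallest valuation for each of the two blocks, we obtain a block triangular maximal minor. Since $|B(m^-)|=m_n|B(m')|$, this gives
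\[
\Phi(m)\le\Phi(m^-)+m_n\,a(\{n\})\,|B(m')|+\Phi'(m').
\]
On the other hand, the maximality of $m_n$ implies that $\varphi(\alpha',m_n)=m_na(\{n\})+\varphi'(\alpha')$ for all $\alpha'\in B(m')$. We conclude by applying the inductive hypothesis to $\Phi(m^-)$ and $\Phi'(m')$.
\end{proof}

From now on we use the following set-up. Let $E$ be a prime divisor on a smooth birational model $Y$ of $X$, let $v=\ord_E$, and let $P$ be a point of the center of $E$. We fix affine coordinates $x_i$ vanishing at $P$. Then $\CC[x]\subseteq\cO:=\cO_{Y,E}$, and we identify sections of line bundles on $X$ with polynomials. Choose $\tau_2,\ldots,\tau_n\in\cO$ such that $d\pi,d\tau_2,\ldots,d\tau_n$ is a basis of $\Omega_{\cO/\CC}$. Let $\Lambda$ be the module of logarithmic forms, with basis
\[
e_1=d\pi/\pi,\quad e_2=d\tau_2,\quad\ldots,\quad e_n=d\tau_n .
\]
The dual derivations $\xi_1=\pi\,\partial/\partial\pi$ and $\xi_j=\partial/\partial\tau_j$ commute and satisfy $v(\xi_jg)\ge v(g)$ for all $g\in K$. In particular, $\ord(dg)\ge v(g)$. We define $a$ and $\varphi$ using $\omega_i=dx_i$. By the definition of the log discrepancy, we have
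\[
a([n])=A_X(E)=:A .
\]
The next two lemmas are the estimates i) and ii) from the Introduction.

\begin{lem}\label{lem_wronskian}
For every $m\in\ZZ^n_{\ge0}$ and every basis $(g_j)$ of $H^0(X,\cO_X(m))$, we have
\[
\sum_jv(g_j)\le\sum_{\alpha\in B(m)}\varphi(\alpha).
\]
\end{lem}

\begin{proof}
Consider the $\CC$-algebra homomorphism
\[
\rho\colon K\to K[[e_1,\ldots,e_n]],\qquad\rho(g)=\sum_\beta\frac{\xi^\beta(g)}{\beta!}e^\beta .
\]
All coefficients of $\rho(g)$ have valuation $\ge v(g)$. The series $z_i=\rho(x_i)-x_i$ is equal to $\omega_i$ plus terms of higher degree.

Choose a set $M$ of $|B(m)|$ monomials in the $e_j$ such that the $M$-minor $\mu$ of $(\omega^\alpha)_{\alpha\in B(m)}$ has the smallest possible valuation. Since $\mu\ne0$ and $\omega^\alpha$ is homogeneous, $M$ contains as many monomials of degree $k$ as there are $\alpha\in B(m)$ with $|\alpha|=k$. The $M$-minor of $(z^\alpha)_{\alpha\in B(m)}$ is therefore block triangular, and equal to $\mu$. The family $\rho(x^\alpha)=(x+z)^\alpha$ is obtained from $(z^\alpha)$ by a unitriangular matrix over $K$, and $(g_j)$ is obtained from $(x^\alpha)$ by an invertible matrix over $\CC$. Hence the $M$-minor of $(\rho(g_j))$ is a nonzero constant multiple of $\mu$. It follows that $\sum_jv(g_j)\le v(\mu)$, and we apply Lemma~\ref{lem_products}.
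\end{proof}

\begin{lem}\label{lem_thickening}
If $0\ne f\in\CC[x]$ has degree $\le d$ in each variable, then for every $t\in\RR^n_{\ge0}$ we have
\[
v(f)\le w_t(f)+d\Big(A-\min_{I\subseteq[n]}\Big(a(I)+\sum_{i\notin I}t_i\Big)\Big).
\]
\end{lem}

\begin{proof}
Let $s_1,\ldots,s_n$ be new variables. Extend $v$ to $K(s)$ by
\[
v\Big(\sum_\beta c_\beta s^\beta\Big)=\min_\beta\big(v(c_\beta)+\beta\cdot t\big).
\]
For a differential form $\eta$ on $K(s)$, let $\ord(\eta)$ be the smallest valuation of its coefficients with respect to the basis $e_1,\ldots,e_n,ds_1/s_1,\ldots,ds_n/s_n$. We have $\ord(\eta\wedge\eta')\ge\ord(\eta)+\ord(\eta')$, and $\ord(dg)\ge v(g)$ for all $g\in K[s]$.

We replace $x_j$ by $x_j+s_j$, one variable at a time. For $0\le j\le n$, let
\[
z^{(j)}=(x_1+s_1,\ldots,x_j+s_j,x_{j+1},\ldots,x_n),
\]
and let $\eta_j$ be the wedge of the differentials of the entries of $z^{(j)}$. Fix $j\ge1$. Let $\zeta$ be the wedge of the differentials of the $n-1$ entries common to $z^{(j-1)}$ and $z^{(j)}$, and put $r=\ord(\eta_{j-1})-\ord(\zeta)$.

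For every polynomial $g$ we have $d\big(g(z^{(j-1)})\big)\wedge\zeta=\pm(\partial_jg)(z^{(j-1)})\,\eta_{j-1}$, and hence
\[
v\big((\partial_jg)(z^{(j-1)})\big)\ge v\big(g(z^{(j-1)})\big)-r.
\]
Taylor's formula in $s_j$ now gives
\[
v\big(f(z^{(j)})\big)=\min_{0\le k\le d}\Big(v\big((\partial_j^kf)(z^{(j-1)})\big)+kt_j\Big)\ge v\big(f(z^{(j-1)})\big)-d\max\{r-t_j,0\}.
\]
On the other hand, $\eta_j=\eta_{j-1}\pm\zeta\wedge ds_j$, and neither $\eta_{j-1}$ nor $\zeta$ involves $ds_j$. Therefore
\[
\ord(\eta_j)=\min\{\ord(\eta_{j-1}),\ord(\zeta)+t_j\}=\ord(\eta_{j-1})-\max\{r-t_j,0\}.
\]
Summing over $j$, we obtain $v\big(f(x+s)\big)\ge v(f)-d\big(A-\ord(\eta_n)\big)$.

Expanding $\eta_n=\bigwedge_i(dx_i+ds_i)$ shows that $\ord(\eta_n)$ is the minimum in the statement. Finally, if $x^\alpha$ appears in $f$, then $\partial^\alpha f$ does not vanish at $P$, so $v(\partial^\alpha f)=0$. Hence $v\big(f(x+s)\big)=\min_\alpha\big(v(\partial^\alpha f)+\alpha\cdot t\big)\le w_t(f)$, and the lemma follows.
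\end{proof}

We will mostly use this lemma in the following dual form. A \emph{random subset} of $[n]$ is a probability distribution on the subsets of $[n]$, and $\EE$ denotes the expected value.

\begin{lem}\label{lem_dual}
Let $c>0$, let $D$ be an effective $\QQ$-divisor of degree $\le c$ in each variable, and let $p\in N_P(D)$. Then there is a random subset $R\subseteq[n]$ such that $\Prob(i\notin R)\le p_i/c$ for all $i$ and
\[
v(D)\le c\,\big(A-\EE\,a(R)\big).
\]
\end{lem}

\begin{proof}
The constraints $\Prob(i\notin R)\le p_i/c$ are satisfied by $R=[n]$. By linear programming duality, the minimum of $\EE\,a(R)$ subject to these constraints equals
\[
\max_{t\in\RR^n_{\ge0}}\Big(\min_{I}\Big(a(I)+\sum_{i\notin I}t_i\Big)-\frac{p\cdot t}{c}\Big).
\]
Since $w_t(D)\le p\cdot t$, Lemma~\ref{lem_thickening} applied to an equation of $\ell D$, with $d=\ell c$, shows that this is at most $A-v(D)/c$.
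\end{proof}

We are now ready to compute the stability threshold.

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Fix $c\in(0,1/2]$ with $c_i\le c$ for all $i$. Lemma~\ref{lem_dual} gives $v(D)\le cA<A$ for every $E$, so $(X,D)$ is klt.

If $\delta=\delta_P(X,D;L)$, then (\ref{eq_monomial}) gives $w_t(D)\le(\one-\frac\delta2u)\cdot t$ for all $t\in\ZZ^n_{\ge0}$, hence for all $t\in\RR^n_{\ge0}$. Thus $\one-\frac\delta2u\in N_P(D)$. Conversely, suppose that $\lambda>0$ and that $p=\one-\frac\lambda2u$ lies in $N_P(D)$. We need to show that $A_{X,D}(E)\ge\lambda S_L(E)$ for every $E$ whose center contains $P$.

Let $y_0,y_1,\ldots,y_n$ be independent and uniformly distributed in $[0,1]$, and consider the random subset $T=\{i\in[n]\mid y_i>y_0\}$. We put
\[
\sigma_i=\EE\big(a(T\cup i)-a(T)\big)\ge0\quad\text{and}\quad\sigma=\EE\,a(T).
\]
The proof rests on two claims.

\begin{claim}\label{claim1}
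We have $\sum_i\sigma_i=\sigma$ and $S_L(E)\le\sum_iu_i\sigma_i$.
\end{claim}

\begin{claim}\label{claim2}
For every $I\subseteq[n]$, we have $\sigma+\sum_{i\in I}\sigma_i\le\frac12\big(A+a(I)\big)$.
\end{claim}

To prove Claim~\ref{claim1}, let $\prec$ be the random order with $i\prec j$ when $y_i>y_j$. The set $\{j\mid j\prec i\}$, conditioned on $y_i=\nu$, has the same distribution as $T$, conditioned on $y_0=\nu$ and $i\notin T$. Moreover, given $y_0=\nu$, the probability that $i\notin T$ is $\nu$. Hence $\EE(y_i\gamma_i^\prec)=\sigma_i$. The equality case in (\ref{eq_greedy}) gives
\[
\sum_i\sigma_i=\EE\,\varphi(y_1,\ldots,y_n)=\sigma.
\]
The function $\varphi$ is continuous and homogeneous of degree $1$. Applying Lemma~\ref{lem_wronskian} to multiples of $L$, passing to the limit, and using (\ref{eq_greedy}), we obtain
\[
S_L(E)\le\EE\,\varphi(u_1y_1,\ldots,u_ny_n)\le\sum_iu_i\,\EE(y_i\gamma_i^\prec)=\sum_iu_i\sigma_i .
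\]

We next prove Claim~\ref{claim2}. The first inequality in (\ref{eq_increments}) gives $\sum_{i\in I}\sigma_i\le\EE\,a(T\cup I)-\sigma$. Since $T$ and its complement $T^c$ have the same distribution, it follows from (\ref{eq_super}) that
\begin{equation}\label{eq_complement}
2\,\EE\,a(T\cup I)=\EE\big(a(T\cup I)+a(T^c\cup I)\big)\le A+a(I).
\end{equation}
This proves the claim. For $I=\emptyset$, it says that $2\sigma\le A$.

Now let $R$ be as in Lemma~\ref{lem_dual} and put $q_i=\Prob(i\in R)$. Since $p_i\ge c(1-q_i)$, we have
\[
\lambda u_i=2-2p_i\le(2-4c)+2c(1+q_i).
\]
Using Claim~\ref{claim1}, and then Claim~\ref{claim2} averaged over $I=R$, we get
\[
\lambda S_L(E)\le(2-4c)\sigma+2c\Big(\sigma+\sum_iq_i\sigma_i\Big)\le(2-4c)\sigma+cA+c\,\EE\,a(R).
\]
On the other hand, Lemma~\ref{lem_dual} gives $A_{X,D}(E)\ge(1-c)A+c\,\EE\,a(R)$. We conclude that
\begin{equation}\label{eq_final}
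A_{X,D}(E)-\lambda S_L(E)\ge(1-2c)(A-2\sigma)\ge0,
\end{equation}
which proves the formula for $\delta_P$. For the last assertion, note that only finitely many polyhedra $N_P(D)$ occur as $P$ varies, and that they are rational. By (\ref{eq_monomial}), the threshold is computed by $w_{P,t}$, for a suitable $P$ and a primitive normal vector $t$ of a facet of $N_P(D)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_git}]
Let $D=\epsilon Z$ and $L=-K_X-D$, so that $u_i=2-\epsilon d_i$. If $\ord_E=w_{P,t}$, then (\ref{eq_monomial}) gives
\begin{equation}\label{eq_beta}
A_{X,D}(E)-S(E)=\epsilon\big(\tfrac12\,d\cdot t-w_{P,t}(Z)\big).
\end{equation}
Since $\delta(X,D)$ is computed by such a divisor, i) follows from (\ref{eq_HM}) and Theorem~\ref{thm_ingredient}.

For ii), we may thus assume that $Z$ is semistable. We first show that if $A_{X,D}(E)=S(E)$, then $v=\ord_E$ is monomial. By (\ref{eq_HM}), we may apply (\ref{eq_final}) with $\lambda=1$ and $c<1/2$, and we get $A=2\sigma$. Every subset occurs as $T$ with positive probability, so (\ref{eq_super}) and (\ref{eq_complement}), with $I=\emptyset$ in the latter, give $a(\{i\})=A-a([n]\smallsetminus i)$ for all $i$. By Lemma~\ref{lem_super}, we have $a(I)=\sum_{i\in I}t_i$ for all $I$, where $t_i=a(\{i\})$. Lemma~\ref{lem_thickening} then gives $v\le w_t$ on $\CC[x]$.

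For the opposite inequality, it is enough to see that $t_i=v(x_i)$. If $v(x_i)>0$, this holds because $dx_i/x_i$ has nonzero residue along $E$. If $v(x_i)=0$, then $x_i$ is nonconstant on the center of $E$, since it vanishes at $P$; hence $\ord(dx_i)=0$. Therefore $v=w_t$.

Let $f$ be the equation of $Z$. By (\ref{eq_beta}), the divisors with $A_{X,D}(E)=S(E)$ are thus those induced by the nontrivial one-parameter subgroups $\chi$ of $G$ for which $f_\chi=\lim_{\tau\to0}\chi(\tau)f$ exists. Let $U_\chi$ be the unipotent radical of the parabolic subgroup attached to $\chi$. Up to taking powers, the one-parameter subgroups that induce the same valuation as $\chi$ are its $U_\chi$-conjugates. Since $f$ is semistable, one of these preserves $Z$ if and only if one of them fixes $f$, that is, if and only if $f_\chi\in U_\chi f$. By \cite[Theorem~3.3]{BMRT}, this is equivalent to $f_\chi\in Gf$. Finally, by the Hilbert--Mumford theorem, $f_\chi\in Gf$ for all such $\chi$ if and only if $Gf$ is closed. We conclude using Theorem~\ref{thm_ingredient}.
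\end{proof}

\begin{rmk}\label{rem_sharp}
Let $n\ge2$, let $H$ have multidegree $\one$, and let $\Delta$ be the divisor $(x_1=x_2)$. Then $S_H(\Delta)=\int_0^1(1-\lambda)^2d\lambda=1/3$. For $D=c\Delta$ and $P\in\Delta$, the right side in Theorem~\ref{thm_main}, with $L=H$, is $2-c$. On the other hand, $A_{X,D}(\Delta)/S_H(\Delta)=3-3c$. The formula thus fails for $1/2<c<1$.

Corollary~\ref{cor_git} is sharp as well. Let $Z$ be defined by $(x_1-x_2)^dg(x_3,\ldots,x_n)$, where $g$ is semistable of multidegree $(d,\ldots,d)$. Such $g$ exists unless $(n,d)=(3,1)$: for $n\geq 3$ we can take $g=(x_3\cdots x_n)^d-1$. Then $Z$ is semistable by (\ref{eq_HM}), but $\Delta$ destabilizes $(X,\epsilon Z)$ for $\epsilon>1/(2d)$, since $1-\epsilon d<(2-\epsilon d)/3$.
\end{rmk}

We now prepare the proof of Theorem~\ref{thm2}. We keep the same set-up and denote by $a_k$ the average of $a(I)$ over the subsets $I$ with $k$ elements.

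\begin{lem}\label{lem_irreducible}
If $Z$ and $\kappa$ are as in Theorem~\ref{thm2} and $b=A-v(Z)$, then
\[
a_{n-1}-a_{n-2}\le b\quad\text{and}\quad\sum_{k=1}^{n-1}a_k\le(n-1)\kappa b .
\]
\end{lem}

\begin{proof}
Suppose that $g$ is a polynomial in the variables indexed by $I$ and that $i\in I$. Wedging $dg$ with the $dx_j$ for $j\in I\smallsetminus i$, we get
\begin{equation}\label{eq_derivative}
v(\partial_ig)\ge v(g)-\big(a(I)-a(I\smallsetminus i)\big).
\end{equation}
If $g\ne0$ has degree $\le2$ in each variable, then differentiating at most twice with respect to $x_i$ gives a nonzero polynomial not involving $x_i$. By induction on $|I|$, we deduce from (\ref{eq_derivative}) that $v(g)\le2a(I)$.

Let $f$ be the equation of $Z$, fix $i\ne j$, and put $I=[n]\smallsetminus\{i,j\}$. Write $f=f_{11}x_ix_j+f_{10}x_i+f_{01}x_j+f_{00}$, with coefficients involving only the variables indexed by $I$. Consider the Rayleigh difference (compare \cite{Bra})
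\[
g=\partial_if\cdot\partial_jf-f\cdot\partial_i\partial_jf=f_{10}f_{01}-f_{11}f_{00}.
\]
Note that $f$ is irreducible and involves both $x_i$ and $x_j$. If $g$ were $0$, then $f$ would factor over the field generated by the other variables, contradicting Gauss's lemma. Hence $v(g)\le2a(I)$. On the other hand, $v(f)=A-b$, and (\ref{eq_derivative}) gives
\[
v(\partial_if)\ge a(I\cup j)-b,\quad v(\partial_jf)\ge a(I\cup i)-b,\quad v(\partial_i\partial_jf)\ge a(I)-b.
\]
Using (\ref{eq_super}), we get $v(g)\ge a(I\cup i)+a(I\cup j)-2b$. Therefore $a(I\cup i)+a(I\cup j)-2a(I)\le2b$, and averaging over $i$ and $j$ gives the first assertion.

By Lemma~\ref{lem_dual}, with $c=1$ and $p=\theta\one$, there is a random subset $R$ with $\Prob(i\notin R)\le\theta$ for all $i$ and $\EE\,a(R)\le b$. Let $J$ be a uniformly distributed subset with $k$ elements, independent of $R$. The second inequality in (\ref{eq_increments}), applied to $J\cap R\subseteq J$, gives
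\[
a_k-\EE\,a(J\cap R)\le\theta k(a_k-a_{k-1}).
\]
Applying (\ref{eq_greedy}) to an order in which $R$ is an initial segment, we see that $\EE\,a(J\cap R)\le\frac kn\EE\,a(R)$. Hence
\begin{equation}\label{eq_recursion}
a_k\le\theta k(a_k-a_{k-1})+\tfrac kn\,b .
\end{equation}
For $k=n-1$, this and the first assertion give $a_{n-1}\le(n-1)(\theta+\frac1n)b$. Let $\Sigma=\sum_{k=1}^{n-1}a_k$. Since $\sum_{k=1}^{n-1}k(a_k-a_{k-1})=na_{n-1}-\Sigma$, summing (\ref{eq_recursion}) over $1\le k\le n-1$ gives
\[
(1+\theta)\Sigma\le\theta na_{n-1}+\tfrac{n-1}2\,b\le(n-1)\big(n\theta^2+\theta+\tfrac12\big)b.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
By \cite[Theorem~1.1]{BMW}, the hypersurface $Z$ has rational singularities. It is thus a normal Fano variety with canonical singularities, and $-K_Z=H|_Z$. Let $F$ be a prime divisor over $Z$ and put $b=A_Z(F)$. We approximate $F$ by divisors over $X$.

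Choose a log resolution $\mu\colon Y\to X$ of $(X,Z)$ such that $F$ is a divisor on the strict transform $\widetilde Z$. At the generic point of $F$, take regular parameters $z,z'$ on $Y$ such that $z$ defines $\widetilde Z$. For a positive integer $N$, let $v_N=\ord_{E_N}$ be the valuation that is monomial in $z,z'$, with $v_N(z)=N$ and $v_N(z')=1$. If $h$ is a rational function that is invertible at the generic point of $\widetilde Z$, then $v_N(h)=\ord_F(h|_Z)$ for $N\gg0$. In particular, if we write $\mu^*(K_X+Z)=K_Y+\widetilde Z+\Gamma$, then adjunction gives
\[
A_X(E_N)-v_N(Z)=1-v_N(\Gamma)=1-\ord_F(\Gamma|_{\widetilde Z})=b\quad\text{for }N\gg0 .
\]

Choose $P$ in the center of $F$, which is also the center of every $E_N$, and let $f$ be the equation of $Z$. For $k\ge0$, the space $H^0(Z,kH)$ is the quotient of $H^0(X,kH)$ by the multiples of $f$, and it has dimension $(k+1)^n-k^n$. Let $W_k$ be the largest value of $\sum_j\ord_F(h_{kj}|_Z)$, where the $h_{kj}\in H^0(X,kH)$ restrict to a basis of this space, and fix $h_{kj}$ that attain it. By the definition of $S(F)$, we have $W_k=(1+o(1))\,nk^nS(F)$.

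For $m\ge1$, the products $f^{m-k}h_{kj}$ with $0\le k\le m$ form a basis of $H^0(X,mH)$. The exponents of $f$ in this basis add up to $\sum_{l=1}^ml^n$. Take $N$ large, depending on $m$, and apply Lemma~\ref{lem_wronskian} to $E_N$. There are $(m+1-l)^{|I|}l^{n-|I|}$ points $\alpha\in B(m\one)$ with $\{i\mid\alpha_i\ge l\}=I$, so we get
\[
v_N(f)\sum_{l=1}^ml^n+\sum_{k=0}^mW_k\le\sum_{I\subseteq[n]}a(I)\sum_{l=1}^m(m+1-l)^{|I|}l^{n-|I|}.
\]
The term with $I=[n]$ on the right is exactly $A_X(E_N)\sum_{l=1}^ml^n$. For every $I$, the inner sum is
\[
(1+o(1))\,\frac{m^{n+1}}{(n+1)\binom n{|I|}}\quad\text{as }m\to\infty,
\]
with an error that does not depend on $N$. Since all $a(I)$ are nonnegative, Lemma~\ref{lem_irreducible} gives
\[
\sum_{k=0}^mW_k\le(1+o(1))\frac{m^{n+1}}{n+1}\Big(b+\sum_{k=1}^{n-1}a_k\Big)\le(1+o(1))\frac{m^{n+1}}{n+1}\big(1+(n-1)\kappa\big)b .
\]
Letting $m\to\infty$, we obtain $nS(F)\le\big(1+(n-1)\kappa\big)A_Z(F)$, which is the asserted bound. If $n\theta^2<1/2$, then $\kappa<1$, and $Z$ is K-stable by Theorem~\ref{thm_ingredient}.
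\end{proof}

\begin{rmk}\label{rem_codim}
Suppose that $n\ge8$ and $\theta(Z)\ge1/\sqrt{2n}$. Then there are $P$ and $t$ with $w_{P,t}(Z)=1$ and $\one\cdot t\le\sqrt{2n}$. If $k=\lfloor\sqrt{n/8}\rfloor$, then the square-free monomials of degree $k$ have average weight $\le1/2$. At least half of them have weight $<1$, and so do not appear in the equation of $Z$ at $P$. Since $P$ depends on $n$ parameters, such $Z$ form a locus of codimension at least $\frac12\binom nk-n$ in $|H|$. The reducible members of $|H|$ have codimension $2^{n-1}-1$, which is larger. All other members of $|H|$ are K-stable.
\end{rmk}

\begin{rmk}\label{rem_order}
We now show that the order $n^{-1/2}$ in Theorem~\ref{thm2} is optimal. Let $s\ge12$. If a divisor of multidegree $\one$ in $(\PP^1)^s$ has Newton distance $>4/s$, then it has weight $1$ for some $w_{P,t}$ with $\one\cdot t<s/4$. More than $s/2$ of the $t_i$ are then $<1/2$, so at least $\binom{\lceil s/2\rceil}2\ge s+2$ quadratic monomials are missing at $P$. Hence all members of a general pencil are irreducible and have Newton distance $\le4/s$.

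Let $k=s+2$ and $n=ks$. Take such pencils $\langle g_j,h_j\rangle$, with $g_j$ general, in $k$ disjoint sets of $s$ variables, and let $Z\subset X$ be defined by
\[
f=\sum_{j=1}^kh_j\prod_{i\ne j}g_i .
\]
The pencils give a rational map $X\dashrightarrow(\PP^1)^k$, defined in codimension $1$, with irreducible fibers of constant dimension. Since $Z$ is the pull-back of an irreducible hypersurface, it is irreducible. Given $w_{P,t}$, choose for each pencil a basis with linearly independent initial forms. The products of these basis elements again have linearly independent initial forms, and $f$ lies in their span. Therefore $\theta(Z)\le4/s<5/\sqrt n$.

The hypersurface $Z$ has multiplicity $k-1$ along the smooth variety $V=(g_1=\cdots=g_k=0)$, with integral tangent cone at a general point. Blowing up $V$ thus gives a divisor $F$ over $Z$ with $A_Z(F)=1$. The sum of the jumping numbers of the filtration of $H^0(X,mH)$ by order along $V$ is $M_m=k(m+1)^{n-s}\sum_{l=1}^ml^s$. For the quotient filtration on $H^0(Z,mH)$, this sum is $M_m-M_{m-1}-(k-1)m^n$. Since the order along $F$ is at least the order in the quotient filtration, we get
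\[
nS(F)\ge\frac{(n+1)k}{s+1}-(k-1)=n+1 .
\]
Hence $S(F)>A_Z(F)$ and $Z$ is not K-semistable.
\end{rmk}

\section{Comparison with the results in \cite{ADL} and \cite{BW}}\label{sec_comparison}

We first explain how Corollary~\ref{cor_git} extends the description of K-semistable limits in \cite{ADL} to every dimension.

\begin{prop}\label{prop_moduli}
Let $0<\epsilon<1/(2d)$ be rational. Consider a $\QQ$-Gorenstein family of K-semistable log Fano pairs over a smooth pointed curve, whose general fiber is of the form $(X,\epsilon Z)$, with $Z$ of multidegree $(d,\ldots,d)$. Then the special fiber is of the same form, with $Z$ semistable.
\end{prop}

\begin{proof}
After a finite base change and shrinking the curve, the family over the punctured curve is a family of divisors in $X$. These are semistable by Corollary~\ref{cor_git}. The GIT quotient is projective, so after a further base change and a twist by $G$, this family extends with a polystable special member $Z_0$. The pair $(X,\epsilon Z_0)$ is K-polystable by Corollary~\ref{cor_git}. By \cite[Theorem~1.1]{BX}, two K-semistable limits of the same family have a common K-semistable degeneration. Hence the original special fiber degenerates to $(X,\epsilon Z_0)$. Since $X$ is smooth and rigid, this fiber is of the form $(X,\epsilon Z)$, and $Z$ is semistable by Corollary~\ref{cor_git}.
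\end{proof}

Thus, for $\epsilon<1/(2d)$, the K-polystable pairs that occur are parametrized by the GIT quotient of $|\cO_X(d,\ldots,d)|$ by ${\rm Aut}(X)$. By Remark~\ref{rem_sharp}, the first wall is exactly at $\epsilon=1/(2d)$ whenever $n\ge2$ and $(n,d)\ne(3,1)$.

We finally turn to the polynomials that motivated \cite{BMW}. A \emph{matroid support polynomial} of a matroid $M$ on $[n]$ is a sum $f=\sum_Bc_B\prod_{i\in B}x_i$ over the bases of $M$, with all $c_B\ne0$ (see \cite{BW}). Its Newton polytope is the base polytope $Q_M$, and we regard $f$ as a form of multidegree $\one$.

\begin{prop}\label{prop_matroid}
Let $Z\subset X$ be defined by a matroid support polynomial of $M$ and let $0<\epsilon<1/2$ be rational. The pair $(X,\epsilon Z)$ is K-semistable if and only if $\frac12\one\in Q_M$. It admits a weak K\"ahler--Einstein metric if and only if $\frac12\one$ lies in the relative interior of $Q_M$.
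\end{prop}

\begin{proof}
Let $\mathbb T\subset G$ be the diagonal torus. The two conditions on $Q_M$ say that $f$ is semistable, respectively polystable, for $\mathbb T$. If $\frac12\one\notin Q_M$, then $f$ is unstable and we are done by Corollary~\ref{cor_git}. Otherwise $f$ is homogeneous of degree $n/2$, so it is fixed by the diagonally embedded $\CC^*\subset\mathbb T$, whose centralizer in $G$ is $\mathbb T$. By Luna's criterion \cite{Lun}, a vector fixed by this $\CC^*$ has a closed $G$-orbit if and only if it has a closed $\mathbb T$-orbit. Applying this to a vector in the closed orbit contained in $\overline{\mathbb Tf}$, we see that $f$ is semistable. Applying it to $f$, we see that $f$ is polystable for $G$ if and only if it is so for $\mathbb T$. We conclude by Corollary~\ref{cor_git}.
\end{proof}

\begin{rmk}
Consider a graph with edge set $[n]$, where $n\ge2$, whose matroid is connected, and let $h(\gamma)$ be the first Betti number of a set of edges $\gamma$. The first Symanzik polynomial $\mathcal U$ is a matroid support polynomial of the cographic matroid. The relative interior of its base polytope is given by
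\[
\sum_{i=1}^ny_i=h([n])\quad\text{and}\quad\sum_{i\in\gamma}y_i>h(\gamma)\quad\text{for }\emptyset\ne\gamma\subsetneq[n].
\]
By Proposition~\ref{prop_matroid}, the corresponding pair is K\"ahler--Einstein if and only if $n=2h([n])$ and $|\gamma|>2h(\gamma)$ for all such $\gamma$. These are the \emph{primitive} logarithmically divergent graphs, those for which the Feynman period with integrand $\mathcal U^{-2}$ is defined and converges (see \cite[Section~5]{BEK}).
\end{rmk}

\end{document}
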